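\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,geometry,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bd}{\partial}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\MM}{\mathscr{M}}

\begin{document}

\title{Tame submanifolds and Poisson submersions}
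\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brambila, Frejlich and Mart\'inez Torres proved that a Poisson submersion with Poisson fibres pulls coregular Poisson-Dirac submanifolds back to coregular Poisson-Dirac submanifolds. We extend this theorem to the other classes of Poisson-Dirac submanifolds, under conditions which are necessary and sufficient.

The first part of the paper replaces the constant rank of the normal bivector, which defines coregularity, by two weaker conditions: \emph{tameness} and \emph{divisibility}. Generic bivectors satisfy both. For a bivector which is invertible somewhere, both say that its inverse has only simple poles.

The second part shows that these are exactly the conditions on the normal bivector which force all preimages to be Poisson-Dirac and split, respectively. We then characterize the submersions which stably preserve split, general and clean Poisson-Dirac submanifolds, and show that these three classes of submersions are distinct. For coregular submanifolds we remove the submersion hypothesis.

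The third part applies the results to coadjoint representations, toric manifolds and flag manifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two things must happen for a submanifold $Y$ of a Poisson manifold $(M,\pi_M)$ to inherit a Poisson structure. First, each $T_yY$ must meet the tangent space of the symplectic leaf in a symplectic subspace. We then call $Y$ {\bf pointwise Poisson-Dirac}. Second, the resulting bivectors $\pi_{Y,y}$ must depend smoothly on $y$, and then $Y$ is {\bf Poisson-Dirac} \cite{CF}. Courant \cite{Cou} observed that the second condition follows from the first when the {\bf normal bivector}
\[
Q_Y\in\Gamma(\wedge^2NY),
\]
the projection of $\pi_M|_Y$ to the normal bundle, has locally constant rank. Such submanifolds are called {\bf coregular}. They form the smallest class in the strict hierarchy
\begin{equation}\label{eq:hierarchy}
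\text{coregular}\ \Longrightarrow\ \text{split}\ \Longrightarrow\ \text{clean}\ \Longrightarrow\ \text{Poisson-Dirac}
\end{equation}
of Brambila, Frejlich and Mart\'inez Torres \cite{BFM}, which is recalled in Section \ref{sec:submanifolds}.

A Poisson submersion $p\colon(\Sigma,\pi_\Sigma)\to(M,\pi_M)$ has {\bf Poisson fibres} if its fibres are Poisson-Dirac. The main theorem on such maps \cite[Theorem 3.6]{BFM} states that, if $Y\subset M$ is coregular, then so is $X=p^{-1}(Y)$, and $p\colon X\to Y$ is again a Poisson submersion with Poisson fibres. It was preceded by the lemma of Frejlich and M\u{a}rcu\c{t} \cite{FM} that Poisson maps pull back Poisson transversals. Later work treats saturations of coregular submanifolds \cite{Ge}, cleanness of tangent products \cite{FMT} and split submanifolds of Dirac manifolds \cite{AAFM}. To our knowledge, preimages of the other three classes in \eqref{eq:hierarchy} have not been studied.

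One would like the theorem to hold for every class in \eqref{eq:hierarchy}. This is false, already for a linear projection $\R^5\to\R^3$ and polynomial brackets (Example \ref{ex:basic}):

\begin{mdframed}
The preimage of a split submanifold under a Poisson submersion with Poisson fibres need not be Poisson-Dirac.
\end{mdframed}

\noindent Our purpose is to find the exact hypotheses under which it does hold. We begin with hypotheses on $Q_Y$.

\begin{definition*}
Let $N\to Y$ be a vector bundle and $Q\in\Gamma(\wedge^2N)$. Let $\MM(Q)$ be the space of smooth sections of $N$ which lie at every point in the symplectic vector space $(\im Q^\sharp,\omega_Q)$. We say that $Q$ is
\begin{itemize}
\item {\bf tame} if $\omega_Q(v,w)$ is a smooth function for all $v,w\in\MM(Q)$;
\item {\bf divisible} if $\MM(Q)=Q^\sharp\,\Gamma(N^*)$.
\end{itemize}
A submanifold is tame, or divisible, if it is pointwise Poisson-Dirac and its normal bivector has that property.
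\end{definition*}

Both notions are adapted from Miranda and Zung \cite{MZ}, who introduced them for the Poisson bivector itself in their work on equivariant splitting. The main result is the following (Theorem \ref{thm:main}).

\begin{theorem*}
Let $p\colon\Sigma\to M$ be a Poisson submersion with Poisson fibres, and let $Y\subset M$ be tame. Then $Y$ and $X=p^{-1}(Y)$ are tame Poisson-Dirac submanifolds, $p\colon X\to Y$ is a Poisson submersion with Poisson fibres, and $X$ is clean if and only if $Y$ is. If $Y$ is divisible, then $X$ and $Y$ are divisible and split.

Conversely, every bivector which is not tame (resp.\ not divisible) is the normal bivector of a split submanifold, some preimage of which is not Poisson-Dirac (resp.\ not split).
\end{theorem*}

The new hypotheses are much weaker than constant rank. A generic section of $\wedge^2N$ is divisible (Proposition \ref{pro:generic}), and a tame submanifold need not even be clean (Example \ref{ex:jump}). For submanifolds which are Poisson transversals near at least one point, the two hypotheses coincide and take an explicit form (Theorem \ref{thm:poles}).

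\begin{theorem*}
Let $Y$ be connected, and suppose that the set $U$ where $Q^\sharp$ is invertible is not empty. Then $Q$ is tame if and only if it is divisible, if and only if $f(Q^\sharp)^{-1}$ extends smoothly to $Y$ for every smooth function $f$ which vanishes off $U$.
\end{theorem*}

One may instead put the hypotheses on $p$. We say that $p$ {\bf stably preserves} a class of submanifolds if, for every Poisson manifold $P$, the map $p\times\id_P$ pulls members of the class back to members of the class. The relevant object is the {\bf horizontal lift}
\[
h(\pi_M^\sharp\xi):=\pi_\Sigma^\sharp(p^*\xi),
\]
which is defined only on vectors tangent to the leaves of $M$. Call a path in $M$ \emph{tangent} if its velocities are such vectors, and \emph{leafwise} if it stays in one leaf. Coregular submanifolds are always stably preserved, and Theorem \ref{thm:stable} settles the other classes.

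\begin{theorem*}
A Poisson submersion with Poisson fibres stably preserves
\begin{enumerate}[a)]
\item split submanifolds if and only if $h$ extends to an Ehresmann connection;
\item Poisson-Dirac submanifolds if and only if $h$ is smooth along all smooth families of tangent paths;
\item clean submanifolds if and only if $h$ is smooth along all smooth families of leafwise paths.
\end{enumerate}
If $\dim M=2n$ and $\pi_M^{\wedge n}$ nowhere vanishes to infinite order, the three conditions are equivalent. In general no two of them are.
\end{theorem*}

The condition in a) is Vaisman's {\bf almost-coupling} condition \cite{Va1}; its formal resemblance to the split condition was noted in \cite[Remark 4.1]{Va2}. The equivalence of the three conditions, and the examples which separate them, rely on the theorem of Joris \cite{Jo} that a function is smooth if its square and its cube are.

Finally, constant rank turns out to be the exact hypothesis once submersions are replaced by maps (Theorem \ref{thm:maps}). No transversality is needed.

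\begin{theorem*}
Let $f\colon\Sigma\to M$ be a Poisson map which sends leaves into leaves, and let $Y\subset M$ be coregular. If $f^{-1}(Y)$ is a submanifold, then it is coregular. No weaker condition on $Q_Y$ ensures even that it is Poisson-Dirac.
\end{theorem*}

The converses above concern conditions on the normal bivector alone. In a particular $M$, submanifolds which are not tame may still have good preimages. For instance, if $\pi_M$ is divisible, then every Poisson submersion with Poisson fibres over $M$ preserves all of \eqref{eq:hierarchy} (Corollary \ref{cor:base}). We prove only the sufficiency of this condition on the base. Section \ref{sec:lie} applies it to duals of reductive Lie algebras, and shows that the toric and flag submersions of \cite{BFM} stably preserve only the coregular class.\\

\noindent{\bf Conventions.} Submanifolds are embedded, and Poisson submersions are surjective. For a bivector $\pi$ on a vector space we put $\pi^\sharp\xi=\pi(\xi,\cdot)$ and $C_\pi=\im\pi^\sharp$. The bivector is equivalent to the symplectic form on $C_\pi$ given by $\omega_\pi(u,\pi^\sharp\eta)=\eta(u)$. We write $C_M$ for $C_{\pi_M}$, and denote a linear map and its exterior square by the same letter. A smooth map is \emph{flat} at a point if its Taylor series there is zero. We use two standard facts:
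\begin{enumerate}[(L1)]
\item the integral curves of a smooth vector field with values in $C_M$ are leafwise;
\item a tangent path along which $\pi_M$ has constant rank is leafwise.
\end{enumerate}
Indeed, such a vector field restricts to each leaf, and such a path is covered by a smooth cotangent path.\\

\noindent{\bf Terminology.} We follow \cite{BFM}, with the numbering of the arXiv version. In particular our coregular submanifolds are Poisson-Dirac, which is not required in \cite{Ge}. In \cite{MZ}, tameness is tested on Poisson vector fields only, and smooth dependence on parameters is part of both definitions. For our definitions it is automatic (Lemma \ref{lem:parameters}).

\section{Submanifolds}\label{sec:submanifolds}

\subsection{The normal bivector}

Let $Y$ be a submanifold of $(M,\pi_M)$, and let $\nu\colon TM|_Y\to NY$ be the projection, so that $Q_Y=\nu(\pi_M)$. The symplectic orthogonal of $TY\cap C_M$ in $C_M$ is
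\[
K:=\pi_M^\sharp(N^*Y).
\]
Thus $Y$ is pointwise Poisson-Dirac if and only if $TY\cap K=0$. In that case the symplectic spaces $TY\cap C_M$ define a section $\pi_Y$ of $\wedge^2TY$, which may be discontinuous. Such a submanifold is
\begin{itemize}
\item \emph{Poisson-Dirac} if $\pi_Y$ is smooth, in which case $\pi_Y$ is Poisson;
\item \emph{clean} if, in addition, each leaf of $\pi_Y$ lies in a leaf of $\pi_M$;
\item \emph{split} if $TM|_Y=TY\oplus E$ for a subbundle $E$ with $\pi_M(E^\circ,N^*Y)=0$;
\item \emph{coregular} if $Q_Y$ has locally constant rank.
\end{itemize}
These are equivalent to the definitions of \cite{BFM}, by Lemmas 2.6, 2.15 and 2.20 there. The next lemma expresses them in terms of $Q_Y$. Its first item is Dirac's bracket formula.

\begin{lemma}\label{lem:normal}
$Y$ is pointwise Poisson-Dirac if and only if $\nu(C_M)=C_{Q_Y}$. In that case:
\begin{enumerate}[a)]
\item $\rk\pi_M=\rk\pi_Y+\rk Q_Y$ along $Y$, and
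\begin{equation}\label{eq:dirac}
\pi_Y(\xi|_{TY},\eta|_{TY})=\pi_M(\xi,\eta)-\omega_{Q_Y}(\nu\pi_M^\sharp\xi,\nu\pi_M^\sharp\eta);
\end{equation}
\item $Y$ is split if and only if $\nu\pi_M^\sharp\xi\in Q_Y^\sharp\,\Gamma(N^*Y)$ for all $\xi\in\Gamma(T^*M|_Y)$;
\item if $Y$ is Poisson-Dirac, it is clean if and only if $\rk Q_Y$ is constant on each leaf of $\pi_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $C_{Q_Y}=\nu(K)\subset\nu(C_M)$ and $\dim\nu(C_M)=\dim K$. So equality holds exactly when $\nu$ is injective on $K$.

a) The orthogonal decomposition $C_M=(TY\cap C_M)\oplus K$ gives $\pi_M=\pi_Y+\pi_K$. The isomorphism $\nu\colon K\to C_{Q_Y}$ takes $\pi_K$ to $Q_Y$, and $\nu\pi_M^\sharp=\nu\pi_K^\sharp$. Hence the term subtracted in \eqref{eq:dirac} equals $\pi_K(\xi,\eta)$.

b) Given $E$, write $\xi=\xi'+\xi''\in E^\circ\oplus N^*Y$. Then $\nu\pi_M^\sharp\xi=Q_Y^\sharp\xi''$. Conversely, local frames and a partition of unity yield a bundle map $\beta\colon T^*M|_Y\to N^*Y$ with $\nu\pi_M^\sharp=Q_Y^\sharp\beta$. If $W$ is a complement to $N^*Y$ in $T^*M|_Y$, then so is $W'=(\id-\beta)W$, and $\pi_M^\sharp(W')\subset TY$. Take $E=(W')^\circ$.

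c) By a), $\rk Q_Y$ is constant on a leaf of $\pi_Y$ exactly when $\rk\pi_M$ is. Since $C_Y\subset C_M$, the claim follows from (L2).
\end{proof}

\subsection{Tame and divisible submanifolds}

The space $\MM(Q)$ is a $C^\infty(Y)$-module, so tameness and divisibility are local conditions on $Y$. A bivector of locally constant rank is divisible. A divisible bivector is tame, because $\omega_Q(v,Q^\sharp\eta)=\eta(v)$.

\begin{proposition}\label{pro:tamePD}
A tame submanifold is Poisson-Dirac, and a divisible submanifold is split.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:normal}, $\nu\pi_M^\sharp\xi\in\MM(Q_Y)$ for every smooth $\xi$. Apply items a) and b) of that lemma.
\end{proof}

Since $\MM(Q)$ is closed in $\Gamma(N)$, it is a Fr\'echet space. Suppose that $Q$ is tame, and consider the bilinear map
\begin{equation}\label{eq:pairing}
\omega_Q\colon\MM(Q)\times\MM(Q)\longrightarrow C^\infty(Y).
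\end{equation}
Its composition with evaluation at any point is continuous. By the closed graph theorem it is separately continuous, and so by the Banach--Steinhaus theorem it is continuous.

\begin{lemma}\label{lem:parameters}
Let $p\colon X\to Y$ be a submersion. If $Q$ is tame, or divisible, then so is $p^*Q\in\Gamma(\wedge^2p^*N)$.
\end{lemma}

\begin{proof}
By locality we may assume that $X=Y\times\R^k$. The exponential law gives $\Gamma(p^*N)=C^\infty(\R^k,\Gamma(N))$, and therefore $\MM(p^*Q)=C^\infty(\R^k,\MM(Q))$.

If $Q$ is tame, the continuous bilinear map \eqref{eq:pairing} takes a pair of such maps to an element of $C^\infty(\R^k,C^\infty(Y))=C^\infty(X)$.

If $Q$ is divisible, $Q^\sharp\colon\Gamma(N^*)\to\MM(Q)$ is a continuous surjection of Fr\'echet spaces. The functor $C^\infty(\R^k,-)=C^\infty(\R^k)\,\widehat\otimes_\pi-$ preserves such surjections \cite[Proposition 43.9, Theorems 44.1 and 50.1]{Tr}. Hence $p^*Q$ is divisible.
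\end{proof}

\subsection{Criteria}

Tameness implies a unique continuation property.

\begin{proposition}\label{pro:nonflat}
Let $Y$ be connected, and let $Q$ be tame, of maximal rank $2r>0$. Then $\Theta:=Q^{\wedge r}/r!$ is nowhere flat. In particular, $Q$ has rank $2r$ on a dense set.
\end{proposition}

\begin{proof}
It suffices to show that $\Theta$ vanishes near any point at which it is flat. The set of flat points is then open and closed, hence empty.

Suppose that this fails at $y$. Trivialize $N$ near a closed coordinate ball $B$ centred at $y$. By continuity of \eqref{eq:pairing}, there are $m$ and $c$ such that
\begin{equation}\label{eq:estimate}
\sup_B|\omega_Q(v,w)|\le c\,\|v\|_{C^m}\|w\|_{C^m}
\end{equation}
for all $v,w\in\MM(Q)$ supported in $B$. Fix $n>2mr$. Lemma \ref{lem:flat} provides points $x_j\to y$, radii $\rho_j\to0$ and cut-off functions $\chi_j$, with
\[
\chi_j(x_j)=1,\qquad|\Theta(x_j)|=\rho_j^n,\qquad\|\chi_j\Theta\|_{C^m}=O(\rho_j^{n-m}).
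\]
Write $Q(x_j)=\sum_{i=1}^r\lambda_i\,e_{2i-1}\wedge e_{2i}$, with $e_i$ orthonormal and $0<\lambda_1\le\dots\le\lambda_r$. Then $\lambda_1\cdots\lambda_r=\rho_j^n$, so $\lambda_1\le\rho_j^{n/r}$. Choose constant $(2r-1)$-forms $\alpha,\beta$ of unit length with $\iota_\alpha\Theta(x_j)=\rho_j^ne_1$ and $\iota_\beta\Theta(x_j)=\rho_j^ne_2$.

The sections $v=\chi_j\iota_\alpha\Theta$ and $w=\chi_j\iota_\beta\Theta$ belong to $\MM(Q)$, because $\Theta$ takes values in $\wedge^{2r}C_Q$. At $x_j$, \eqref{eq:estimate} gives
\[
\rho_j^{2n-n/r}\le\rho_j^{2n}/\lambda_1=|\omega_Q(v,w)(x_j)|=O(\rho_j^{2n-2m}).
\]
This contradicts $n>2mr$.
\end{proof}

\begin{theorem}\label{thm:poles}
Let $Y$ be connected, and suppose that the set $U$ where $Q^\sharp$ is invertible is not empty. Let $I$ be the ideal of smooth functions which vanish on $Y\setminus U$. The following are equivalent:
\begin{enumerate}[i)]
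\item $Q$ is divisible;
\item $Q$ is tame;
\item for each $f\in I$, the map $f(Q^\sharp)^{-1}$ extends smoothly from $U$ to $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
We know that i) implies ii). It implies iii) because $I\cdot\Gamma(N)\subset\MM(Q)$. Assume now that ii) or iii) holds, and let $2r>0$ be the rank of $N$.

\smallskip
\noindent\emph{The Pfaffian of $Q$ is nowhere flat.} Under ii) this is Proposition \ref{pro:nonflat}. Under iii) we modify its proof, in which $\Theta$ is now the Pfaffian. The seminorm
\[
f\longmapsto\sup_{B\cap U}|f|\,\|(Q^\sharp)^{-1}\|
\]
is finite on the Fr\'echet space $I$, and it is a supremum of continuous seminorms. By Banach--Steinhaus it is continuous, so it is at most $c\|f\|_{C^m}$ for $f$ supported in $B$. Taking $f=\chi_j\Theta$ gives $\rho_j^{n-n/r}=O(\rho_j^{n-m})$, which is false for $n>mr$.

\smallskip
\noindent\emph{Division.} We work locally, with a frame $e_i$ of $N$. Let $v\in\MM(Q)$. The components of $\eta=(Q^\sharp)^{-1}v$ are the functions $g_i=\omega_Q(e_i,v)\in C^\infty(U)$. We claim that $fg_i$, extended by zero, lies in $I$ for each $f\in I$.

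Under ii), this extension is the smooth function $\omega_Q(fe_i,v)$. Under iii), let $A$ be the smooth extension of $f(Q^\sharp)^{-1}$. Since $U$ is dense, $AQ^\sharp=f\cdot\id$ everywhere. Hence $A$ kills $C_Q$ off $U$, and the smooth section $Av$ is the extension of $f\eta$ by zero.

The ideal $I$ contains the Pfaffian, which is nowhere flat. By Lemma \ref{lem:multiplier}, $\eta$ extends smoothly, and $Q^\sharp\eta=v$ by density.
\end{proof}

For example, if $Y\setminus U$ is a hypersurface with defining function $t$, then $Q$ is tame exactly when $t(Q^\sharp)^{-1}$ is smooth. The next criterion applies to bundles of any rank.

\begin{proposition}\label{pro:generic}
Suppose that $Q$ is transverse to each of the submanifolds of $\wedge^2N$ formed by the bivectors of a fixed rank. Then $Q$ is divisible. By Thom's transversality theorem, a generic section of $\wedge^2N$ is therefore divisible.
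\end{proposition}

\begin{proof}
Near $y\in Y$ choose a frame in which $Q=\left(\begin{smallmatrix}A_0&B\\-B^t&D\end{smallmatrix}\right)$, with $A_0$ invertible of size $\rk Q_y$ and $D$ of size $k$. A smooth change of frame turns $Q$ into $A_0\oplus S$, where $S=D+B^tA_0^{-1}B$. Transversality at $y$ says that $S$, as a map to $\wedge^2\R^k$, is a submersion at $y$. By Lemma \ref{lem:parameters}, it suffices to prove that the tautological bivector $A\mapsto A$ over $\wedge^2\R^k$ is divisible.

We use induction on $k$, the cases $k\le1$ being trivial. Let $v\colon\wedge^2\R^k\to\R^k$ be smooth, with $v(A)\in\im A$. By Malgrange's theorem \cite[Chapter VI, \S1]{Ma}, a linear system with analytic coefficients and smooth right-hand side has a smooth solution if it has a formal solution at each point. Near $A\ne0$, the system $A\eta=v$ is solvable by the first paragraph and the inductive hypothesis. It remains to solve it formally at $0$.

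The curve $t\mapsto v(tA)$ lies in $\im A$. So each homogeneous Taylor component of $v$ also satisfies $v(A)\in\im A$, and we may assume that $v$ is a homogeneous polynomial.

If $k$ is even, $P=\Pf(A)A^{-1}$ is a polynomial matrix, and $Pv$ vanishes on the real zeros of $\Pf$. The Pfaffian is irreducible and changes sign, so it divides $Pv$ \cite[Theorem 4.5.1]{BCR}. The quotient solves the system. If $k$ is odd, the row vector of signed Pfaffians of order $k-1$ annihilates $A$, and hence $v$. By Buchsbaum and Eisenbud \cite{BE}, the polynomial relations among these Pfaffians are generated by the columns of $A$, so the system again has a polynomial solution.

In both cases the solution can be taken homogeneous of degree $\deg v-1$. Summing over the degrees gives a formal solution.
\end{proof}

\begin{example}\label{ex:jump}
\emph{An example of a tame submanifold which is not clean.} Let $\mathfrak g=\mathfrak{gl}_2(\R)\ltimes\R^2$, and let $a_{ij},u_j$ be the usual linear coordinates on $\mathfrak g^*$. Along $a=0$ the linear Poisson structure is $\sum_{i,j}u_i\,\bd_{a_{ij}}\wedge\bd_{u_j}$. In $M=(\R^2,\bd_x\wedge\bd_y)\times\mathfrak g^*$, let $Y$ be the graph given by $a=0$ and $u=(x^2,y^2)$. Identify $NY$ with $Y\times\mathfrak g^*$. Then $\nu(\bd_x)=-2x\bd_{u_1}$, $\nu(\bd_y)=-2y\bd_{u_2}$, and
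\[
Q_Y=\epsilon_1\wedge\bd_{u_1}+\epsilon_2\wedge\bd_{u_2}+4xy\,\bd_{u_1}\wedge\bd_{u_2},\qquad\epsilon_j=x^2\bd_{a_{1j}}+y^2\bd_{a_{2j}}.
\]
Both $\nu(C_M)$ and $C_{Q_Y}$ vanish at the origin, and elsewhere both have the basis $\epsilon_1,\epsilon_2,\bd_{u_1},\bd_{u_2}$. So $Y$ is pointwise Poisson-Dirac.

By Hadamard's lemma, $\MM(Q_Y)$ consists of the sections $v=\sum_j(\lambda_j\epsilon_j+\mu_j\bd_{u_j})$ with smooth coefficients and $\mu_j(0)=0$. Away from the origin, $\omega_{Q_Y}(v,v')$ is a signed sum of the products $\lambda_j\mu'_j$, $\mu_j\lambda_j'$, $4xy\lambda_1\lambda_2'$ and $4xy\lambda_2\lambda_1'$. These vanish at the origin, as does $\omega_{Q_Y}(v,v')$. Hence $Y$ is tame.

Since $TY\subset C_M$, the structure $\pi_Y$ has a single leaf, on which $\rk Q_Y$ is not constant. So $Y$ is not clean. In particular it is not divisible, and the hypothesis $U\neq\varnothing$ is needed in Theorem \ref{thm:poles}.
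\end{example}

\section{Poisson submersions with Poisson fibres}

A Poisson submersion $p\colon\Sigma\to M$ has Poisson fibres if and only if $p_*C_\Sigma\subset C_M$ \cite{BFM}. We first record the linear algebra of this condition.

\begin{lemma}\label{lem:lift}
Let $f\colon\Sigma\to M$ be a Poisson map with $f_*C_\Sigma\subset C_M$. Let $x\in\Sigma$ and $V=\ker f_{*,x}$. The formula $h_x(\pi_M^\sharp\xi)=\pi_\Sigma^\sharp(f^*\xi)$ defines a symplectic linear map $h_x\colon C_{M,f(x)}\to C_{\Sigma,x}$ with $f_*h_x=\id$, and
\[
\pi_\Sigma=\pi_V+h(\pi_M)\ \text{ at }x,\qquad\text{with }\pi_V\in\wedge^2V.
\]
If a subspace $B\subset T_{f(x)}M$ inherits a bivector $\pi_B$, then $f_*^{-1}(B)$ inherits the bivector $\pi_V+h(\pi_B)$.
\end{lemma}

\begin{proof}
If $\pi_M^\sharp\xi=0$, then $\xi$ annihilates $C_M$. So $f^*\xi$ annihilates $C_\Sigma$, and $\pi^\sharp_\Sigma f^*\xi=0$. Thus $h$ is well defined. It is symplectic and satisfies $f_*h=\id$ because $f$ is Poisson. Its image $\pi_\Sigma^\sharp(V^\circ)$ has symplectic orthogonal $V\cap C_\Sigma$. The remaining claims follow from the resulting orthogonal decompositions
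\[
C_\Sigma=(V\cap C_\Sigma)\oplus h(C_M),\qquad f_*^{-1}(B)\cap C_\Sigma=(V\cap C_\Sigma)\oplus h(B\cap C_M).\qedhere
\]
\end{proof}

\subsection{Preimages of tame submanifolds}

\begin{lemma}\label{lem:preimage}
Let $p\colon\Sigma\to M$ be a Poisson submersion with Poisson fibres, and let $Y\subset M$ be Poisson-Dirac. Then $X=p^{-1}(Y)$ is pointwise Poisson-Dirac, with
\begin{equation}\label{eq:piX}
\pi_X=\pi_V+h(\pi_Y),\qquad Q_X=p^*Q_Y.
\end{equation}
If $\pi_X$ is smooth, then $p\colon X\to Y$ is a Poisson submersion with Poisson fibres, and $X$ is clean if and only if $Y$ is.
\end{lemma}

\begin{proof}
The first formula is Lemma \ref{lem:lift}. The second holds because $p$ is Poisson and identifies $NX$ with $p^*NY$. The first formula gives $p_*\pi_X=\pi_Y$ and $p_*C_X=C_Y$. So if $\pi_X$ is smooth, $p|_X$ is a Poisson submersion with Poisson fibres. It then maps each leaf of $X$ submersively into a leaf of $Y$ \cite[Theorem 3.11]{BFM}. Hence $\rk Q_X$ is locally constant on the leaves of $X$ exactly when $\rk Q_Y$ is locally constant on those of $Y$. Apply Lemma \ref{lem:normal} c).
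\end{proof}

Any $Q\in\Gamma(\wedge^2N)$ defines a vertical, fibrewise constant bivector on the total space of $N$. This bivector is Poisson, and we denote the resulting Poisson manifold by $N_Q$. Its zero section $Y$ is split, with $\pi_Y=0$ and $Q_Y=Q$.

\begin{theorem}\label{thm:main}
Let $p\colon\Sigma\to M$ be a Poisson submersion with Poisson fibres, and let $Y\subset M$ be a tame submanifold. Then:
\begin{enumerate}[a)]
\item $X=p^{-1}(Y)$ is tame, hence Poisson-Dirac, and it is clean if and only if $Y$ is;
\item $p\colon(X,\pi_X)\to(Y,\pi_Y)$ is a Poisson submersion with Poisson fibres;
\item if $Y$ is divisible, then $X$ is divisible, hence split.
\end{enumerate}
Conversely, let $Q\in\Gamma(\wedge^2N)$ be arbitrary. If the preimage of the zero section under every Poisson submersion with Poisson fibres $\Sigma\to N_Q$ is Poisson-Dirac (resp.\ split), then $Q$ is tame (resp.\ divisible).
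\end{theorem}

\begin{proof}
By Proposition \ref{pro:tamePD}, $Y$ is Poisson-Dirac. By Lemma \ref{lem:preimage}, $X$ is pointwise Poisson-Dirac with $Q_X=p^*Q_Y$. This bivector is tame by Lemma \ref{lem:parameters}, and divisible if $Q_Y$ is. Proposition \ref{pro:tamePD} and Lemma \ref{lem:preimage} now give a), b) and c).

For the converse, let $v,w\in\MM(Q)$, regarded as vertical, fibrewise constant vector fields on $N$. Let $a,b$ be coordinates on $\R^2$, and put
\begin{equation}\label{eq:model}
\Sigma=N\times\R^2,\qquad\pi_\Sigma=Q+\bd_a\wedge v+\bd_b\wedge w.
\end{equation}
This bivector is vertical and fibrewise constant for $\Sigma\to Y$, so it is Poisson. The projection $p\colon\Sigma\to N_Q$ is a Poisson submersion. It has Poisson fibres, because $p_*C_\Sigma=C_Q+\R v+\R w=C_Q$.

The preimage of the zero section is $X=Y\times\R^2$. Along it we have $\nu\pi_\Sigma^\sharp\dd a=v$, $\nu\pi_\Sigma^\sharp\dd b=w$ and $\pi_\Sigma(\dd a,\dd b)=0$. By \eqref{eq:dirac},
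\[
\pi_X(\dd a,\dd b)=-\omega_Q(v,w).
\]
So if $X$ is Poisson-Dirac, then $\omega_Q(v,w)$ is smooth. If $X$ is split, then Lemma \ref{lem:normal} b), restricted to $Y\times\{0\}$, gives $v\in Q^\sharp\,\Gamma(N^*)$.
\end{proof}

\begin{example}\label{ex:basic}
\emph{An example of a split submanifold whose preimage is not Poisson-Dirac.} A special case of \eqref{eq:model} is the projection
\[
\left(\R^5,\ t^2\bd_x\wedge\bd_y+t\,\bd_a\wedge\bd_x+t\,\bd_b\wedge\bd_y\right)\longrightarrow\left(\R^3,\ t^2\bd_x\wedge\bd_y\right).
\]
The $t$-axis is split. On its preimage, the bracket $\{a,b\}$ equals $-1$ for $t\ne0$ and $0$ for $t=0$.
\end{example}

\subsection{Submersions which preserve the hierarchy}

Let $p\colon\Sigma\to M$ be a Poisson submersion with Poisson fibres, with vertical bundle $V$. It is \emph{almost-coupling} if some Ehresmann connection contains $\pi_\Sigma^\sharp(V^\circ)$. Equivalently, $h$ extends to a smooth splitting $p^*TM\to T\Sigma$ of $p_*$. It is an \emph{orthogonal pencil} exactly when $\pi_V$ is smooth \cite[Theorem 3.18]{BFM}.

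\begin{definition}
A \emph{family of paths} is a smooth map $\phi\colon Z\times J\to M$, where $Z$ is a manifold and $J$ is an open interval with coordinate $s$. We write $\dot\phi=\phi_*\bd_s$. The family is \emph{tangent} if $\dot\phi$ takes values in $C_M$, and \emph{leafwise} if each path $\phi(t,\cdot)$ lies in a leaf. We say that $h$ is \emph{smooth along} a tangent family $\phi$ if
\[
\phi^*\Sigma=\{(t,s,x)\mid\phi(t,s)=p(x)\}\longrightarrow T\Sigma,\qquad(t,s,x)\longmapsto h_x(\dot\phi(t,s))
\]
is a smooth map.
\end{definition}

\begin{theorem}\label{thm:stable}
A Poisson submersion with Poisson fibres $p\colon\Sigma\to M$ stably preserves
\begin{enumerate}[a)]
\item split submanifolds if and only if it is almost-coupling;
\item Poisson-Dirac submanifolds if and only if $h$ is smooth along all tangent families;
\item clean submanifolds if and only if $h$ is smooth along all leafwise families.
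\end{enumerate}
Each of these conditions implies the next, and the last implies that $p$ is an orthogonal pencil. If $\dim M=2n$ and $\pi_M^{\wedge n}$ is nowhere flat, the three conditions are equivalent.
\end{theorem}

\begin{proof}
Each condition on $h$ clearly implies the next. The horizontal lift of $p\times\id_P$ is $h\times\id$, so each condition passes from $p$ to $p\times\id_P$. In proving sufficiency we may therefore take $P$ to be a point.

\smallskip
\noindent\emph{Sufficiency in a).} Extend $h$ to a smooth splitting. Let $TM|_Y=TY\oplus E$, with $\pi_M=\pi_Y+\pi_E$ and $\pi_E\in\Gamma(\wedge^2E)$. Then $T\Sigma|_X=TX\oplus h(E)$ and $\pi_\Sigma=\pi_X+h(\pi_E)$. So $X$ is split.

\smallskip
\noindent\emph{Necessity in a).} Let $P=(M,0)$. The diagonal of $M\times P$ is split, with $E=TM\times0$. Its preimage is the graph of $p$ in $\Sigma\times P$. The map $(u,u')\mapsto p_*u-u'$ identifies the normal bundle of the graph with $p^*TM$, and its normal bivector with $p^*\pi_M$.

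Suppose that the graph is split. By Lemma \ref{lem:normal} b) there is a bundle map $\sigma\colon T^*\Sigma\to p^*T^*M$ with $p_*\pi_\Sigma^\sharp=\pi_M^\sharp\sigma$. Transposing gives $\pi_\Sigma^\sharp p^*=\sigma^*\pi_M^\sharp$, so $\sigma^*$ extends $h$. If $h_0$ is any smooth splitting of $p_*$, then $\sigma^*+h_0(\id-p_*\sigma^*)$ is a smooth splitting which extends $h$.

\smallskip
\noindent\emph{Sufficiency in b) and c).} We treat both cases together. Let \emph{admissible} mean tangent in case b) and leafwise in case c). Let $Y$ be Poisson-Dirac in case b) and clean in case c). In both cases, paths in the leaves of $\pi_Y$ are admissible. The hypothesis on $h$ has the following consequence:
\begin{itemize}
\item[$(*)$] if $u$ is a smooth vector field on a submanifold of $\Sigma$, and its integral curves project to admissible paths, then $x\mapsto h_x(p_*u_x)$ is smooth.
\end{itemize}
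To see this, take $\phi(x,s)=p(\varphi^s_u(x))$, where $\varphi_u$ is the local flow, and restrict to the points $(x,0,x)$ of $\phi^*\Sigma$.

We claim that $h(\pi_Y)$ is smooth on $X$. This is a local question, so assume that $\Sigma=M\times F$ and $X=Y\times F$ as manifolds. For $k\in C^\infty(Y)$, apply $(*)$ to the vector field $(\pi_Y^\sharp\dd k,0)$. It shows that $h(\pi_Y^\sharp\dd k)$ is smooth on $X$. Now fix $g\in C^\infty(\Sigma)$. Since $\pi_Y\in\wedge^2C_M$, we may define
\[
u_x:=\pi_Y^\sharp(\dd g\circ h_x)\in C_{Y,p(x)},\qquad x\in X.
\]
For every $k$, the function $\dd k(u)=-\dd g\big(h(\pi_Y^\sharp\dd k)\big)$ is smooth. So $(u,0)$ is a smooth vector field on $Y\times F$. By (L1), its integral curves project into leaves of $\pi_Y$. A second application of $(*)$ shows that $h(u)=h(\pi_Y)^\sharp\dd g$ is smooth, which proves the claim.

For $Y=M$ the claim shows that $\pi_V=\pi_\Sigma-h(\pi_M)$ is smooth, so $p$ is an orthogonal pencil. For general $Y$, \eqref{eq:piX} now shows that $X$ is Poisson-Dirac. In case c) it is clean by Lemma \ref{lem:preimage}.

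\smallskip
\noindent\emph{Necessity in b) and c).} We use the fact that the leafwise forms of $\pi_M$ and $-\pi_M$ cancel along the diagonal, as in the tangent products of \cite{FMT}. Let $\phi\colon Z\times J\to M$ be a tangent family. Put
\[
R=(Z\times J\times\R,\ \bd_s\wedge\bd_r),\qquad\psi(t,s,r)=\phi(t,s),\qquad P=(M,-\pi_M)\times R,
\]
and let $Y\subset M\times P$ be the image of the embedding $(\psi,\psi,\id_R)$. Since $\psi_*C_R\subset C_M$, we have
\[
TY\cap C_{M\times P}=\{(\psi_*u,\psi_*u,u)\mid u\in C_R\},
\]
and the symplectic form on this space is that of $C_R$. So $Y$ is Poisson-Dirac and isomorphic to $R$. It is clean if $\phi$ is leafwise.

The preimage $X$ of $Y$ is $\phi^*\Sigma\times\R$. By \eqref{eq:piX}, the $T\Sigma$-component of $\pi_X^\sharp\dd r$ is $-h(\dot\phi)$. So if $X$ is Poisson-Dirac, then $h$ is smooth along $\phi$.

\smallskip
\noindent\emph{The last assertion.} Suppose that $\pi_M^{\wedge n}$ is nowhere flat and that $h$ is smooth along leafwise families. Let $U\subset M$ be the dense open set where $\pi_M$ is nondegenerate. Work again in a chart $M\times F$, with coordinates $x_i$ on $M$ and $y_j$ on $F$. Over $U$, the lift $h$ is an Ehresmann connection with coefficients $g_{ij}=\dd y_j(h(\bd_{x_i}))$.

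Let $f\in C^\infty(M\times F)$ vanish off $U\times F$. By (L1), $(*)$ applies to $f\bd_{x_i}$. It shows that $fg_{ij}$, extended by zero, is smooth. The Pfaffian of $\pi_M$ is such an $f$, and it is nowhere flat. By Lemma \ref{lem:multiplier}, the $g_{ij}$ extend smoothly.

The local extensions are unique, so they define a smooth splitting $\widetilde h$ over all of $\Sigma$. The identity $\widetilde h\pi_M^\sharp=\pi_\Sigma^\sharp p^*$ holds by density. Hence $p$ is almost-coupling.
\end{proof}

\begin{corollary}\label{cor:base}
Let $p\colon\Sigma\to M$ be a Poisson submersion with Poisson fibres. If $\pi_M\in\Gamma(\wedge^2TM)$ is tame, then $p$ is an orthogonal pencil. If $\pi_M$ is divisible, then $p$ is almost-coupling, and it stably preserves every class in \eqref{eq:hierarchy}.
\end{corollary}

\begin{proof}
The diagonal of $M\times(M,0)$ has normal bivector $\pi_M$ and inherits the zero Poisson structure. Its preimage, the graph of $p$, inherits $\pi_V$. By Theorem \ref{thm:main}, the graph is Poisson-Dirac in the first case and split in the second. We saw above that $p$ is almost-coupling when its graph is split.
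\end{proof}

This applies to regular Poisson manifolds and, by Theorem \ref{thm:poles}, to log-symplectic manifolds.

\subsection{The conditions are distinct}

The next three examples share one construction. Let $\mathscr V$ be a vector field on a manifold $B$, and let $k\in C^\infty(B)$ vanish at the zeros of $\mathscr V$. The projection
\[
p\colon\big(B\times\R^2,\ (\mathscr V+k\bd_w)\wedge\bd_z\big)\longrightarrow\big(B\times\R,\ \mathscr V\wedge\bd_z\big)
\]
is a Poisson submersion with Poisson fibres. It has $\pi_V=0$, so it is an orthogonal pencil. If it is almost-coupling, then $k=\theta(\mathscr V)$ for some $\theta\in\Omega^1(B)$.

For a tangent family $\phi$, write $\dot\phi=\lambda\mathscr V+\mu\bd_z$, with $\lambda=\mu=0$ wherever $\mathscr V\circ\phi=0$. Then $h$ is smooth along $\phi$ if and only if the function
\[
G:=\lambda\cdot(k\circ\phi)
\]
is smooth.

\begin{example}
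\emph{An orthogonal pencil which does not stably preserve clean submanifolds.} Take $B=\R$, $\mathscr V=x^2\bd_x$ and $k=x$. For the leafwise family $\phi(t,s)=(te^s,0)$, we have $G=1$ if $t\neq0$ and $G=0$ if $t=0$.

Every Poisson-Dirac submanifold of a surface is coregular, so $p$ itself preserves all four classes. Thus the word ``stably'' cannot be omitted from Theorem \ref{thm:stable}.
\end{example}

\begin{example}
\emph{A submersion which stably preserves clean submanifolds, but not Poisson-Dirac submanifolds.} Take $B=\R^3$, with coordinates $x_2,x_3,x_5$. Let $\tau$ be the real cube root of $x_3$, and put
\[
k=e^{-1/\tau^2},\qquad\mathscr V=k\left(2\tau\,\bd_{x_2}+3\tau^2\,\bd_{x_3}+5\tau^4\,\bd_{x_5}\right).
\]
Extended by zero to $\tau=0$, both are smooth. Where $\tau\ne0$ we have $\mathscr V(\tau)=k$, and so $G=\bd_s(\tau\circ\phi)$ there. The path $s\mapsto(s^2,s^3,s^5,0)$ is tangent. Along it, $G=1$ for $s\neq0$ and $G=0$ for $s=0$. So the condition in Theorem \ref{thm:stable} b) fails.

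Now let $\phi$ be leafwise. Fix $s_0\in J$, and put $a=\tau(\phi(t,s))$ and $b=\tau(\phi(t,s_0))$. A path of the family which meets $\tau=0$ is constant, so $G=\bd_s(a-b)$ everywhere. It suffices to show that $a-b$ is smooth.

The functions $a^3$ and $b^3$ are smooth. So is $D_j=a^j-b^j$ for $j=2,3,5$, because $x_j-\tau^j$ is constant on leaves. Hence
\[
a^2D_3=D_5-b^3D_2\qquad\text{and}\qquad b^2D_3=D_5-a^3D_2
\]
are smooth. It follows that $aD_3$, $bD_3$ and $abD_3$ have smooth squares and cubes. By Joris's theorem (Theorem \ref{thm:joris}) they are smooth. Therefore
\[
(a-b)^4=4(a-b)D_3-3D_2^2,\qquad(a-b)^5=(10a^2-5ab+b^2)D_3-9a^3D_2
\]
are smooth. By Joris's theorem again, $a-b$ is smooth.
\end{example}

\begin{example}
\emph{A submersion which stably preserves Poisson-Dirac submanifolds, but not split submanifolds.} Take $B=\R^2$, $\mathscr V=x^3\bd_x+y^3\bd_y$ and $k=x^2y^2$. Since $k\notin(x^3,y^3)$, the submersion is not almost-coupling. Along a tangent family we have $\dot x=\lambda x^3$ and $\dot y=\lambda y^3$, so
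\[
G^2=xy\,\dot x\dot y,\qquad G^3=y^3\,\dot x^2\dot y.
\]
By Joris's theorem, $G$ is smooth.
\end{example}

\subsection{Poisson maps}

The proof below places $Y$ inside a Poisson transversal, as in \cite{CZ}, and pulls the transversal back, as in \cite{FM}.

\begin{theorem}\label{thm:maps}
Let $f\colon\Sigma\to M$ be a Poisson map which sends leaves into leaves, and let $Y\subset M$ be coregular. If $X=f^{-1}(Y)$ is a submanifold, then it is coregular, and $f\colon X\to Y$ is a Poisson map which sends leaves into leaves.

Conversely, suppose that $Q\in\Gamma(\wedge^2N)$ does not have locally constant rank. Then some Poisson map into $N_Q$ sends leaves into leaves, is transverse to the zero section, and pulls it back to a submanifold which is not Poisson-Dirac.
\end{theorem}

\begin{proof}
Leaves are initial submanifolds, so $f_*C_\Sigma\subset C_M$. The first assertion is local in $M$. We may therefore assume that $Y$ is closed, that $Q_Y$ has rank $2r$, and that there are functions $n_1,\dots,n_{2r}$ vanishing on $Y$ whose matrix of brackets is invertible everywhere. The brackets of the $n_i\circ f$ then also form an invertible matrix. So the zero set $S$ of the $n_i$ and its preimage $S'=f^{-1}(S)$ are Poisson transversals, and $TS'=f_*^{-1}(TS)$.

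By Lemma \ref{lem:lift}, $f\colon S'\to S$ is Poisson. It sends leaves into leaves. Indeed, a path in a leaf of $S'$ lies in a leaf of $\Sigma$. Its image is then a tangent path of $S$ along which $\rk\pi_S=\rk\pi_M-2r$ is constant, and (L2) applies.

Along $Y$ we have $\pi_M^\sharp(N^*S)\subset\pi_M^\sharp(N^*Y)$, and both spaces have dimension $2r$. Taking symplectic orthogonals gives $TS\cap C_M=TY\cap C_M$. So $Y$ is a closed Poisson submanifold of $S$, and hence a union of leaves of $S$.

It follows that $X$ is a union of leaves of $S'$. Being a submanifold, it is a Poisson submanifold of $S'$. Thus $TX\cap C_\Sigma=TS'\cap C_\Sigma$. So $X$ is pointwise Poisson-Dirac in $\Sigma$, with $\pi_X=\pi_{S'}|_X$, and $\rk Q_X=2r$ by Lemma \ref{lem:normal} a). The assertions on $f|_X$ follow from those on $f|_{S'}$.

For the converse, choose two points in one component of $Y$ at which $Q$ has different ranks. Join them by a smooth path $\gamma\colon\R\to Y$ which is constant on $(-\infty,0]$ and on $[1,\infty)$. By Proposition \ref{pro:nonflat}, $\gamma^*Q$ is not tame. Theorem \ref{thm:main} then gives a Poisson submersion with Poisson fibres $\Sigma\to(\gamma^*N)_{\gamma^*Q}$ under which the preimage of the zero section is not Poisson-Dirac. Compose it with the natural map $(\gamma^*N)_{\gamma^*Q}\to N_Q$. The latter is a linear Poisson isomorphism on each fibre, so the composite has the required properties.
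\end{proof}

For submersions, sending leaves into leaves is equivalent to $f_*C_\Sigma\subset C_M$ \cite{BFM}. For maps, the second condition is too weak for Theorem \ref{thm:maps}.

\begin{example}
\emph{A Poisson map with $f_*C_\Sigma\subset C_M$ and a Lagrangian fibre.} Write $w=u+iv$, and define
\[
f\colon(\R^2,\bd_x\wedge\bd_y)\longrightarrow(\C,|w|^2\bd_u\wedge\bd_v),\qquad f(x,y)=\exp\left(-\tfrac1{x^2}+\tfrac i2x^3y\right),
\]
with $f(0,y)=0$. Since $\{-x^{-2},\tfrac12x^3y\}=1$, this smooth map is Poisson. It sends $x\ne0$ into the open leaf, and its differential vanishes along $x=0$. So $f_*C_\Sigma\subset C_M$. However, the preimage of the origin is the Lagrangian line $x=0$.
\end{example}

\section{Examples from Lie theory}\label{sec:lie}

\subsection{Coadjoint representations}

\begin{example}
\emph{Divisible submanifolds which are not coregular.} Let $\mathfrak g$ be a compact semisimple Lie algebra with Cartan subalgebra $\mathfrak t$, and identify $\mathfrak g^*$ with $\mathfrak g$. At $x\in\mathfrak t$, the tangent space $[\mathfrak g,x]$ of the leaf is orthogonal to $\mathfrak t$. So $\mathfrak t$ is pointwise Poisson-Dirac. For suitable bases $e_\alpha,e'_\alpha$ of the real root planes,
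\[
Q_{\mathfrak t}=\sum_{\alpha>0}\alpha(x)\,e_\alpha\wedge e'_\alpha.
\]
This bivector is divisible by Hadamard's lemma, although its rank drops on every wall. The case $\mathfrak g=\mathfrak{so}(3)$ is \cite[Example 2.22]{BFM}.
\end{example}

\begin{proposition}
Let $\mathfrak g$ be a real reductive Lie algebra, and let $M\subset\mathfrak g^*$ be open. Every Poisson submersion with Poisson fibres over $M$ is almost-coupling, and stably preserves every class in \eqref{eq:hierarchy}.
\end{proposition}

\begin{proof}
Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant form. Bouaziz \cite[Proposition 4.1]{Bo}, extending a theorem of Dixmier \cite{Di}, proved that a smooth map $v\colon M\to\mathfrak g$ with $v(x)\in[x,\mathfrak g]$ for all $x$ has the form $v(x)=[x,\eta(x)]$ with $\eta$ smooth. That is, $\pi_M$ is divisible. Apply Corollary \ref{cor:base}.
\end{proof}

\subsection{Toric manifolds and manifolds of full flags}

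Two families of Poisson submersions with Poisson fibres are constructed in \cite[Propositions 4.8 and 4.10]{BFM}. The first consists of the quotient presentations $\Sigma_\varDelta\to M_\varDelta$ of toric Poisson manifolds, defined by nondegenerate positive bivectors. The second consists of the maps $G\to G/T$, where $G$ is compact, connected and semisimple, and carries the Lu--Weinstein structure \cite{LW}.

\begin{proposition}
Let $p\colon\Sigma\to M$ belong to one of these families, with $\dim M>0$. The only class in \eqref{eq:hierarchy} which $p$ stably preserves is the coregular one.
\end{proposition}

\begin{proof}
In both families $M$ is connected, and $\pi_M$ is real-analytic with an open leaf. So its top power is nowhere flat. By Theorem \ref{thm:stable}, it suffices to show that $p$ is not almost-coupling.

The map $p$ is a principal bundle. Its structure group is a complex or compact torus of positive dimension, which preserves $\pi_\Sigma$. Suppose that an Ehresmann connection extends $h$. Over the dense symplectic locus, it is spanned by the Hamiltonian vector fields of functions pulled back from $M$. It is therefore invariant and involutive there, and so everywhere by continuity.

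Thus $p$ has a flat principal connection. Since $M$ is simply connected, the bundle is trivial, and $\pi_1(\Sigma)$ is infinite. But $\pi_1(G)$ is finite. Moreover $\Sigma_\varDelta$ is simply connected, being the complement in $\C^d$ of coordinate subspaces of complex codimension at least two. This is a contradiction.
\end{proof}

\section{Appendix}

We collect here the facts on smooth functions used above. Division problems related to Lemma \ref{lem:multiplier} are studied in \cite{JP}. The two lemmas may be known to specialists, and we include proofs for lack of a reference.

\begin{theorem}[Joris \cite{Jo}; see also \cite{AM}]\label{thm:joris}
Let $F$ be a real function on a manifold. If $F^m$ and $F^n$ are smooth for two coprime positive integers $m$ and $n$, then $F$ is smooth.
\end{theorem}

\begin{lemma}\label{lem:multiplier}
Let $U$ be an open subset of a manifold $Y$, and let $I$ be the ideal of smooth functions vanishing off $U$. Suppose that some element of $I$ is nowhere flat. Let $g\in C^\infty(U)$ be such that $fg$, extended by zero, lies in $I$ for every $f\in I$. Then $g$ extends smoothly to $Y$.
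\end{lemma}

\begin{proof}
The set $U$ is dense, so extensions are unique, and we may assume that $Y$ is open in $\R^d$. Let $\mathscr R\subset C^\infty(U)$ be the ring of functions which extend smoothly to $Y$. If $F^2,F^3\in\mathscr R$, then $F\in\mathscr R$: apply Theorem \ref{thm:joris} to the real cube root of the extension of $F^3$. Put
\[
\mathscr J=\{f\in\mathscr R\mid fg^k\in\mathscr R\text{ for all }k\ge0\}.
\]
By hypothesis, $I\subset\mathscr J$. We claim that $\mathscr J$ is closed under each partial derivative, which we denote by a prime.

Let $f\in\mathscr J$, and put $c=fg'$. The functions
\[
u_k=(fg^k)'=f'g^k+kcg^{k-1}\qquad(u_0=f')
\]
lie in $\mathscr R$. The identities
\[
(k+1)\,c^2g^k=u_1u_{k+1}-u_0u_{k+2},\qquad c^3g^k=u_1\,c^2g^k-u_0\,c^2g^{k+1}
\]
show that $c^2g^k$ and $c^3g^k$ lie in $\mathscr R$ for all $k\ge0$. So the square and the cube of $cg^k$ lie in $\mathscr R$, and therefore $cg^k\in\mathscr R$. Hence $f'g^k=u_k-kcg^{k-1}\in\mathscr R$, which proves the claim.

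Since $I$ contains a nowhere flat function, the claim gives, for each $y\in Y$, some $f\in\mathscr J$ with $f(y)\ne0$. Then $g=(fg)/f$ extends smoothly near $y$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\Theta$ be a smooth map from a neighbourhood of $0\in\R^d$ to a Euclidean space. Suppose that $\Theta$ is flat at $0$, but does not vanish identically near $0$. Let $0\le m<n$ be integers. Then there are points $x_j\to0$, positive numbers $\rho_j\to0$, and smooth functions $\chi_j$ supported in $B(x_j,\rho_j)$, such that
\[
\chi_j(x_j)=1,\qquad|\Theta(x_j)|=\rho_j^n,\qquad\|\chi_j\Theta\|_{C^m}=O(\rho_j^{n-m}).
\]
\end{lemma}

\begin{proof}
We use a standard point selection argument. Put $\theta=|\Theta|^{1/n}$. By flatness, $\theta\le\varepsilon/2$ on $\overline B(0,2\varepsilon)$ for all small $\varepsilon>0$. Pick $x'\in B(0,\varepsilon)$ with $\theta(x')>0$. Let $x$ maximize $z\mapsto\theta(z)-|z-x'|$ on $\overline B(0,2\varepsilon)$, and put $\rho=\theta(x)$.

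The maximum is positive, so $|x-x'|<\rho\le\varepsilon/2$, and $\overline B(x,\rho)\subset B(0,2\varepsilon)$. For $z\in\overline B(x,\rho)$, maximality gives
\[
\theta(z)\le\rho+|z-x'|-|x-x'|\le2\rho.
\]
Hence the map $z\mapsto\rho^{-n}\Theta(x+\rho z)$ is bounded by $2^n$ on the unit ball. Its derivatives of order $n$ are derivatives of $\Theta$, so they are bounded independently of $\varepsilon$. By Taylor's formula and the equivalence of norms on polynomials of degree less than $n$, so are its derivatives of lower order.

Thus $|\bd^\alpha\Theta|=O(\rho^{n-|\alpha|})$ on $B(x,\rho)$ for $|\alpha|\le n$. Fix a smooth function $\chi$ supported in the open unit ball, with $\chi(0)=1$. Let $\varepsilon$ run through a sequence tending to zero, and take $\chi_j(z)=\chi((z-x_j)/\rho_j)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAFM} D. Aguero, A. Arsie, P. Frejlich, I. Mencattini, \emph{Concurring reduction schemes for Dirac structures}, arXiv:2604.26196.

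\bibitem{AM} I. Amemiya, K. Masuda, \emph{On Joris' theorem on differentiability of functions}, Kodai Math. J. 12 (1989), 92--97.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Bo} A. Bouaziz, \emph{Sur les distributions covariantes dans les alg\`ebres de Lie r\'eductives}, arXiv:0901.3049.

\bibitem{BFM} L. Brambila, P. Frejlich, D. Mart\'inez Torres, \emph{Coregular submanifolds and Poisson submersions}, Rev. Mat. Iberoam. 40 (2024); arXiv:2010.09058.

\bibitem{BE} D. Buchsbaum, D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.

\bibitem{CZ} A. Cattaneo, M. Zambon, \emph{Coisotropic embeddings in Poisson manifolds}, Trans. Amer. Math. Soc. 361 (2009), 3721--3746.

\bibitem{Cou} T. Courant, \emph{Dirac manifolds}, Trans. Amer. Math. Soc. 319 (1990), 631--661.

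\bibitem{CF} M. Crainic, R. L. Fernandes, \emph{Integrability of Poisson brackets}, J. Differential Geom. 66 (2004), 71--137.

\bibitem{Di} J. Dixmier, \emph{Champs de vecteurs adjoints sur les groupes et alg\`ebres de Lie semi-simples}, J. Reine Angew. Math. 309 (1979), 183--190.

\bibitem{FM} P. Frejlich, I. M\u{a}rcu\c{t}, \emph{Normal forms for Poisson maps and symplectic groupoids around Poisson transversals}, Lett. Math. Phys. 108 (2018), 711--735.

\bibitem{FMT} P. Frejlich, D. Mart\'inez Torres, \emph{Dirac products and concurring Dirac structures}, arXiv:2412.16342.

\bibitem{Ge} S. Geudens, \emph{The Poisson saturation of coregular submanifolds}, arXiv:2011.12650.

\bibitem{Jo} H. Joris, \emph{Une $C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions}, Arch. Math. 39 (1982), 269--277.

\bibitem{JP} H. Joris, E. Preissmann, \emph{Quotients of smooth functions}, Kodai Math. J. 13 (1990).

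\bibitem{LW} J.-H. Lu, A. Weinstein, \emph{Poisson Lie groups, dressing transformations, and Bruhat decompositions}, J. Differential Geom. 31 (1990), 501--526.

\bibitem{Ma} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem{MZ} E. Miranda, N. T. Zung, \emph{A note on equivariant normal forms of Poisson structures}, Math. Res. Lett. 13 (2006); arXiv:math/0510523.

\bibitem{Tr} F. Tr\`eves, \emph{Topological vector spaces, distributions and kernels}, Academic Press, 1967.

\bibitem{Va1} I. Vaisman, \emph{Coupling Poisson and Jacobi structures on foliated manifolds}, arXiv:math/0402361.

\bibitem{Va2} I. Vaisman, \emph{Foliation-coupling Dirac structures}, arXiv:math/0412318.

\end{thebibliography}

\end{document}
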